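\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\pp}{\bar\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P^2}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Quot}{Quot}

\begin{document}

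\title[Algebraic limits via the projective plane]{Algebraic limits of Hermitian-Yang-Mills connections via the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of K.~Zhou's theorem that an Uhlenbeck convergent sequence of smooth Hermitian-Yang-Mills connections on a K\"ahler surface subconverges to a torsion-free sheaf in a flat analytic family. One matrix factorization moves each bubbling point to $\PP$, where the limit is a point of a Quot scheme. Kuranishi's method then gives the global family. Neither bubble trees nor Banach analytic spaces are used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider smooth Hermitian-Yang-Mills (HYM) connections $A_j$ on a Hermitian bundle $(E,h)$ of rank $r$ over a connected K\"ahler surface $(X,\omega)$, possibly non-compact. Thus
\[
F_{A_j}^{0,2}=0,\qquad \sqrt{-1}\Lambda_\omega F_{A_j}=\mu_j\,\mathrm{Id}.
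\]
Assume that $\|F_{A_j}\|_{L^2}$ and $\mu_j$ are bounded. Uhlenbeck's theorems \cite[\S4.4]{DK} provide a subsequence, a finite set $\Sigma$, a smooth HYM connection $A_\infty$ on a Hermitian bundle $E_\infty\to X$, and unitary isomorphisms $u_j:E_\infty\to E$ over $X\setminus\Sigma$ such that
\[
u_j^*A_j\to A_\infty\quad\text{in }C^\infty_{loc}(X\setminus\Sigma).
\]
The energy lost at the points of $\Sigma$, divided by $8\pi^2$, defines a cycle $\mathcal C_\infty$. Write $\cE_j$ and $\cE_\infty$ for the holomorphic bundles defined by the connections.

We give a new proof of the two main theorems of Zhou \cite[Theorems 1.1 and 1.2]{Zhou}. The first is local.

\begin{theorem}\label{thm:local}
Let $U\subset\subset X$ be a coordinate ball with $\overline U\cap\Sigma=\{0\}$. Along a subsequence, there is a coherent subsheaf $\cF_\infty\subset\cE_\infty|_U$, equal to $\cE_\infty$ away from $0$, with
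\begin{equation}\label{eq:length}
\length(\cE_\infty/\cF_\infty)_0=\lim_{j\to\infty}\frac1{8\pi^2}\int_U\big(|F_{A_j}|^2-|F_{A_\infty}|^2\big)\,d\mu,
\end{equation}
and with the following property. For every exact sequence
\[
0\to\cO^k\xrightarrow{R_\infty}\cO^N\xrightarrow{q_\infty}\cF_\infty\to0
\]
near $0$, there are balls $B\subset\subset B^+\subset\subset U$ centered at $0$ and a constant $C$ such that, for large $j$:
\begin{enumerate}
\item there are exact sequences $0\to\cO^k\xrightarrow{R_j}\cO^N\xrightarrow{q_j}\cE_j\to0$ on $B^+$;
\item $R_j\to R_\infty$ in $C^\infty_{loc}(B^+)$, and $u_j^{-1}q_j\to q_\infty$ in $C^\infty_{loc}(B^+\setminus\{0\})$;
\item every holomorphic $L^2$-section $s$ of $\cE_j$ over $B$ can be written $s=q_ja$, with $a$ holomorphic on $B$ and $\|a\|_{L^2(B)}\le C\|s\|_{L^2(B)}$.
\end{enumerate}
\end{theorem}

The second puts the whole sequence into one finite dimensional family.

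\begin{theorem}\label{thm:global}
Let $X$ be compact. Along a subsequence, there is a torsion-free sheaf $\cF_\infty$ on $X$ such that:
\begin{enumerate}
\item $\cF_\infty^{\vee\vee}=\cE_\infty$, and $\cF_\infty$ is $\mu$-semistable;
\item the cycle $\mathcal C(\cF_\infty)$ equals $\mathcal C_\infty$;
\item there are a complex manifold $T$, a coherent sheaf $\cF$ on $X\times T$ flat over $T$, and points $t_j\to t_0$, with $\cF_{t_j}\cong\cE_j$ and $\cF_{t_0}\cong\cF_\infty$.
\end{enumerate}
\end{theorem}

On polarized projective manifolds, such statements go back to J.~Li \cite{Li93} and Greb--Sibley--Toma--Wentworth \cite{GSTW}. Zhou removes the algebraicity in two stages. Locally, bubble trees and neck estimates are used to build singular plurisubharmonic weights, a Hilbert space argument produces the presentations, and relative $K$-theory gives \eqref{eq:length}. Globally, the sheaves are encoded as non-reduced complex spaces over a Banach analytic base, to which the theorems of Douady and Pourcin are applied.

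\medskip

Our proof rests on the fact that a bubbling point can be made algebraic even when $X$ is not. Cover the boundary of a bidisc by two products of a disc and an annulus. On each of them $\cE_j$ has a holomorphic frame converging to a given frame of $\cE_\infty$. After a small change of frames, the transition matrix contains only negative powers of both coordinates. It then extends to infinity, and so extends $\cE_j$ from the bidisc to a bundle $\cG_j$ on $\PP$. The number $c_2(\cG_j)$ is the multiplicity of the bubble. The limit of the $\cG_j$ in a Quot scheme is the required sheaf: flatness gives the presentations, and the Hilbert polynomial gives \eqref{eq:length}.

For the global statement, a cut-off function turns the local presentations into $\pp$-superconnections on one fixed pair of smooth bundles. These converge smoothly on all of $X$, so Kuranishi's argument applies to them as it does to vector bundles.

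Several of these ideas have earlier sources. Buchdahl \cite{Buc} studies bubbling by transferring it to bundles on $\PP$ that are trivial on a line. He does so by cutting off the connection, solving the anti-self-duality equation on $S^4$, and using \cite{Don84}, and he deduces strong convergence on blow-ups. Theorem \ref{thm:transplant} is a holomorphic version of this transfer, with a Birkhoff--Cartan type factorization in place of the differential equation. Lemma \ref{lem:sections} is a variant of \cite[Lemma 2.2]{Buc}. Another local algebraic description of bubbling is due to Y.~Li \cite{Li20}. The comparison of limits of sections with limits in the Quot scheme follows \cite{Li93,GSTW}, and the cut-off in Proposition \ref{prop:lift} is adapted from \cite[\S4.1]{Zhou}. Superconnections as models of coherent sheaves are due to Block \cite{Block} and Bondal--Rosly \cite{BR}, and their Kuranishi theory was developed by Wei \cite{Wei}. No result of \cite{Zhou} is used.

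\subsection*{Notation and Conventions}
\begin{itemize}
\item We pass to subsequences and discard finitely many terms without relabeling.
\item $P_\rho=\{|z|<\rho,\ |w|<\rho\}\subset\C^2\subset\PP$, and $L=\PP\setminus\C^2$.
\item For an injective matrix $R$, the left inverse $(R^*R)^{-1}R^*$ is denoted by $R^\dagger$.
\item For a $\mu$-semistable sheaf $\cF$, let $\mathrm{Gr}$ be the graded object of a filtration whose quotients are torsion-free and stable of slope $\mu(\cF)$. Then $\mathcal C(\cF)=\sum_x\length(\mathrm{Gr}^{\vee\vee}/\mathrm{Gr})_x\cdot x$. This is independent of the filtration \cite[Appendix]{BTT}.
\end{itemize}

\section{Preliminaries}

\subsection{Convergence of bundles}

\begin{definition}
Let $\cV_j,\cV$ be holomorphic bundles on a complex manifold $Y$. We write $\cV_j\to\cV$ if smooth isomorphisms $v_j:\cV\to\cV_j$ are given with $v_j^*\pp\to\pp$ in $C^\infty_{loc}(Y)$. Sections $s_j$ of $\cV_j$ converge to $s$ if $v_j^{-1}s_j\to s$ in $C^\infty_{loc}(Y)$.
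\end{definition}

We fix a metric on $\cV$ and transport it to $\cV_j$ by $v_j$. On compact sets, the Chern curvatures are then uniformly bounded and the elliptic estimates for $\pp$ are uniform. In particular, holomorphic sections bounded in $L^2_{loc}$ subconverge to a holomorphic section.

Identifications can be patched. Suppose $v_j^\alpha$ are given on the members of a finite open cover, with $(v_j^\alpha)^{-1}v_j^\beta\to1$ in $C^\infty_{loc}$ on overlaps. For a subordinate partition of unity,
\begin{equation}\label{eq:patch}
v_j=\sum_\alpha\chi_\alpha v_j^\alpha\quad\text{satisfies}\quad (v_j^\alpha)^{-1}v_j\to1\ \text{ in }C^\infty_{loc}.
\end{equation}
So $v_j$ is invertible on any compact set for large $j$, and whatever converges under the $v_j^\alpha$ converges under $v_j$.

\begin{lemma}\label{lem:hormander}
Let $\Omega\subset\C^2$ be bounded and pseudoconvex, and let $\cV_j\to\cV$ near $\overline\Omega$. Every $\pp$-closed $\cV_j$-valued $(0,1)$-form $\alpha\in L^2(\Omega)$ equals $\pp f$ with $\|f\|_{L^2}\le C\|\alpha\|_{L^2}$, where $C$ is independent of $j$. Every holomorphic section $s$ of $\cV$ near $\overline\Omega$ is a limit on $\Omega$ of holomorphic sections of $\cV_j$.
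\end{lemma}

\begin{proof}
The curvatures are uniformly bounded on $\overline\Omega$, so one weight $e^{-c(|z|^2+|w|^2)}$ makes all $\cV_j$ uniformly Nakano positive. The first claim is then H\"ormander's theorem \cite[VIII, Theorem 6.1]{Dem}. For the second, solve $\pp f_j=\pp(v_js)$. Then $f_j\to0$ in $L^2$, and $v_js-f_j$ converges to $s$.
\end{proof}

\subsection{Sheaves on the projective plane}

By Grothendieck's theorem \cite{Gro}, the quotients of $\cO_{\PP}(-m)^M$ with a given Hilbert polynomial are the points of a projective scheme $\Quot$. There is a universal quotient $\tau:\cO(-m)^M\to\cU$ on $\PP\times\Quot$, and $\cU$ is flat over $\Quot$. We identify algebraic and analytic sheaves on $\PP$ by GAGA.

The next lemma is a special case of Mumford's regularity bound \cite[Lecture 14]{Mum}.

\begin{lemma}\label{lem:regular}
Let $\cG$ be a bundle of rank $r$ on $\PP$, trivial on $L$, and put $\ell=c_2(\cG)$. For $n\ge\ell$, the bundle $\cG(n)$ is globally generated and
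\[
h^0(\cG(n))=\chi(\cG(n))=p(n)\coloneqq r\tbinom{n+2}{2}-\ell.
\]
\end{lemma}

\begin{proof}
Since $c_1(\cG)=0$, Riemann--Roch gives $\chi(\cG(n))=p(n)$ for all $n$. Consider
\[
0\to\cG(n-1)\to\cG(n)\to\cO_L(n)^r\to0.
\]
It shows that $h^0(\cG(n))$ is constant for $n\le-1$ and that $h^2(\cG(n))$ is constant for $n\ge-2$. Both constants are zero by Serre vanishing and duality, so $h^1(\cG(-1))=\ell$.

For $n\ge0$, the map $H^1(\cG(n-1))\to H^1(\cG(n))$ is onto. It is bijective exactly when $H^0(\cG(n))\to H^0(\cO_L(n))^r$ is onto. The latter property persists for all larger $n$, and then Serre vanishing forces $H^1(\cG(n-1))=0$. Thus $h^1$ drops at each step until it is zero, and $H^1(\cG(n))=0$ for $n\ge\ell-1$. Finally, $H^1(\cG(n-1))=H^2(\cG(n-2))=0$ implies that $\cG(n)$ is globally generated, by Castelnuovo's lemma \cite[Lecture 14]{Mum}.
\end{proof}

\subsection{Superconnections}

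Let $K,V$ be smooth complex vector bundles on a complex manifold $Y$.

\begin{definition}
A superconnection on $(K,V)$ is an operator
\[
D=\begin{pmatrix}-\nabla^K&\beta\\ R&\nabla^V\end{pmatrix}
\]
on the graded sheaf with degree $p$ part $\Omega^{0,p+1}(K)\oplus\Omega^{0,p}(V)$. Here $\nabla^K,\nabla^V$ are $(0,1)$-connections, $R:K\to V$ is a smooth bundle map, and $\beta\in\Omega^{0,2}(\Hom(V,K))$. We require $D^2=0$, that is,
\begin{equation}\label{eq:flat}
\nabla R=0,\qquad(\nabla^K)^2=-\beta R,\qquad(\nabla^V)^2=-R\beta,\qquad\nabla\beta=0.
\end{equation}
\end{definition}

Let $\cA=\bigoplus_p\cA^p$ be the graded algebra of block matrices of global forms
\[
\cA^p=\begin{pmatrix}\Omega^{0,p}(\End K)&\Omega^{0,p+1}(\Hom(V,K))\\ \Omega^{0,p-1}(\Hom(K,V))&\Omega^{0,p}(\End V)\end{pmatrix}.
\]
Two superconnections differ by an element of $\cA^1$. They are \emph{gauge equivalent} if they are conjugate under an invertible element of $\cA^0$. The cohomology sheaf $\cH^0(D)$ is an $\cO_Y$-module, and gauge equivalences induce isomorphisms of these modules.

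Where $\beta=0$, the bundles $K,V$ and the map $R$ are holomorphic. There $D$ is the cone of $R$ on the Dolbeault resolutions, so $\cH^0(D)=\coker R$. The following extension of the Koszul--Malgrange theorem says that this is the only local model.

\begin{lemma}[{\cite[Lemma 4.5]{Block}, \cite[Lemma 3.9]{BR}}]\label{lem:block}
Near each point of $Y$, a superconnection is gauge equivalent to one with $\beta=0$ and the same map $R$.
\end{lemma}

\section{Moving a bubble to the projective plane}

Let $U$ be as in Theorem \ref{thm:local}. Scale the coordinates so that $\overline{P_3}\subset U$ and $\cE_\infty$ has a holomorphic frame near $\overline{P_3}$. We use this frame to identify $\cE_\infty$ with $\cO^r$ there.

\begin{theorem}\label{thm:transplant}
Along a subsequence, there are holomorphic bundles $\cG_j$ on $\PP$ such that:
\begin{enumerate}
\item $\cG_j=\cE_j$ on $P_2$, and $\cG_j|_L$ is trivial;
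\item $\cG_j\to\cO^r$ on $\PP\setminus\{0\}$, through isomorphisms $v_j$ equal to $u_j$ on $P_{1/2}\setminus\{0\}$;
\item $c_2(\cG_j)$ is a constant $\ell$, equal to the right hand side of \eqref{eq:length}.
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{Step 1. Factoring the transition matrix.}
Apply Lemma \ref{lem:hormander} on the two domains
\[
\{|z|<3,\ \tfrac13<|w|<3\},\qquad\{\tfrac13<|z|<3,\ |w|<3\}.
\]
This gives $r$-tuples $e_j^1,e_j^2$ of holomorphic sections of $\cE_j$ converging to the standard frame. For large $j$ they are frames on any given compact subsets. Hence $e_j^2=e_j^1g_j$ near $\{\frac25\le|z|,|w|\le\frac52\}$, with $g_j$ holomorphic and $g_j\to1$ uniformly.

By Cauchy's estimates, $g_j\to1$ in the Banach algebra $\mathcal W$ of matrix Laurent series with norm
\[
\Big\|\sum g_{ab}z^aw^b\Big\|=\sum|g_{ab}|\,2^{|a|+|b|}.
\]
Split $\mathcal W=\mathcal W_1\oplus\mathcal W_0\oplus\mathcal W_2$, where the exponents satisfy
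\[
a\ge0\ \text{ in }\mathcal W_1,\qquad a,b<0\ \text{ in }\mathcal W_0,\qquad a<0\le b\ \text{ in }\mathcal W_2.
\]
The map $x_1+x_0+x_2\mapsto(1+x_1)(1+x_0)(1+x_2)$ has the identity as its derivative at $0$. By the inverse function theorem,
\[
g_j=(1+x_{1,j})(1+x_{0,j})(1+x_{2,j}),\qquad x_{i,j}\to0\ \text{ in }\mathcal W_i.
\]

\medskip
\noindent\textit{Step 2. Gluing.}
Write $z=\zeta_1/\zeta_0$ and $w=\zeta_2/\zeta_0$, and cover $\PP$ by
\[
U_0=P_2,\qquad U_1=\{2|\zeta_2|>|\zeta_0|\},\qquad U_2=\{2|\zeta_1|>|\zeta_0|\}.
\]
For $i=1,2$, the series $x_{i,j}$ is holomorphic on $U_0\cap U_i$. On $U_1\cap U_2$, the functions $z^{-1}$ and $w^{-1}$ are holomorphic, have modulus less than $2$, and vanish on $L$. So $x_{0,j}$ is holomorphic on $U_1\cap U_2$ and vanishes on $L$. All three series tend to zero uniformly on these sets. Put
\[
f_j^1=e_j^1(1+x_{1,j}),\qquad f_j^2=e_j^2(1+x_{2,j})^{-1}.
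\]
These are frames of $\cE_j$ on $U_0\cap U_1$ and $U_0\cap U_2$, and on the triple intersection
\[
f_j^2=f_j^1(1+x_{0,j}).
\]
Define $\cG_j$ to be $\cE_j$ on $U_0$ and free with frame $f_j^i$ on $U_i$, with the last formula as transition rule on all of $U_1\cap U_2$. The two frames agree along $L$, which proves (1).

The maps $u_j,f_j^1,f_j^2$ identify $\cO^r$ with $\cG_j$ over $U_0\setminus\{0\}$, $U_1$, $U_2$. Their ratios tend to $1$ on the overlaps, and under each of them the $\pp$-operators converge. Patch them by \eqref{eq:patch}, with a partition of unity on $\PP$. Since $U_1$ and $U_2$ miss $P_{1/2}$, this proves (2).

\medskip
\noindent\textit{Step 3. The second Chern number.}
Choose a metric on $\cO^r_{\PP}$ that agrees with that of $E_\infty$ on $P_{1/2}$. Its transport by $v_j$ equals $h$ on $P_{1/2}\setminus\{0\}$, and so is a smooth metric on $\cG_j$. On $P_{1/2}$ the Chern connections of these metrics are $A_\infty$ and $A_j$, and away from $0$ they converge. Subtracting the Chern--Weil formulas for $\cG_j$ and $\cO^r$ gives
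\[
8\pi^2c_2(\cG_j)=\int_{P_{1/2}}\big(\tr F_{A_j}^2-\tr F_{A_\infty}^2\big)+o(1)=\int_U\big(|F_{A_j}|^2-|F_{A_\infty}|^2\big)\,d\mu+o(1).
\]
Here we used $\tr F^2=(|F|^2-|\Lambda_\omega F|^2)\,d\mu$ and the convergence of the Einstein constants. Thus the integers $c_2(\cG_j)$ are bounded, and (3) follows.
\end{proof}

Give $H^0(\cG_j(n))$ the $L^2$ inner product taken over $\PP\setminus\overline{P_{1/2}}$ only.

\begin{lemma}\label{lem:sections}
Fix $n\ge\ell$. Orthonormal bases of $H^0(\cG_j(n))$ subconverge on $\PP\setminus\{0\}$ to $p(n)$ linearly independent elements of $H^0(\PP,\cO(n))^r$.
\end{lemma}

\begin{proof}
Let $s_j$ have norm one. Elliptic estimates bound $|s_j|$ uniformly on $\PP\setminus P_1$. On the discs $\{|z|\le1\}\times\{w\}$ with $\epsilon\le|w|\le1$, the curvature is uniformly bounded, so $\log|s_j|+C_\epsilon|z|^2$ is subharmonic. The boundaries of these discs lie in $\partial P_1$. By the maximum principle, and the same argument with $z$ and $w$ exchanged, $|s_j|$ is uniformly bounded on $\PP\setminus P_\epsilon$ for each $\epsilon>0$.

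Hence the bases subconverge on $\PP\setminus\{0\}$, and the limits remain orthonormal. They extend across $0$ by Hartogs' theorem. Their number is $p(n)$ by Lemma \ref{lem:regular}.
\end{proof}

\section{Convergence in a flat family}

\subsection{Local construction}

We work with the bundles $\cG_j$ of Theorem \ref{thm:transplant}.

\begin{proposition}\label{prop:quot}
Along a subsequence, there is a subsheaf $\cF_\infty\subset\cO^r_{\PP}$ of colength $\ell$ with the following property. Let $x\in\PP$, and let
\[
0\to\cO^k\xrightarrow{R_\infty}\cO^N\xrightarrow{q_\infty}\cF_\infty\to0
\]
be exact near $x$. Then on some ball $B^+$ centered at $x$ there are exact sequences
\[
0\to\cO^k\xrightarrow{R_j}\cO^N\xrightarrow{q_j}\cG_j\to0
\]
for large $j$, with $R_j\to R_\infty$ on $B^+$ and $q_j\to q_\infty$ on $B^+\setminus\{0\}$.
\end{proposition}

\begin{proof}
\textit{Step 1. The sheaf.}
By Lemma \ref{lem:sections} and a diagonal argument, we may assume that for every $n\ge\ell$ orthonormal bases of $H^0(\cG_j(n))$ converge to a basis of a subspace $W_n\subset H^0(\cO(n))^r$ of dimension $p(n)$. A convergent sequence of sections of $\cG_j(n)$ has convergent coefficients in these bases, so its limit lies in $W_n$. Therefore $\bigoplus_{n\ge\ell}W_n$ is a graded submodule of $\C[\zeta_0,\zeta_1,\zeta_2]^r$.

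Let $\cF_\infty\subset\cO^r$ be the associated sheaf. Its Hilbert polynomial is $p$, so its colength is $\ell$. Choose $m\ge\ell$ such that $W_m$ generates $\cF_\infty(m)$, and put $M=p(m)$. By Lemma \ref{lem:regular}, the bases in degree $m$ give surjections
\[
\sigma_j:\cO(-m)^M\to\cG_j,\qquad\sigma_\infty:\cO(-m)^M\to\cF_\infty,
\]
and $\sigma_j\to\sigma_\infty$ away from $0$. Let $t_j,t_\infty\in\Quot$ be the corresponding points.

\medskip
\noindent\textit{Step 2. Convergence in $\Quot$.}
We claim that $t_j\to t_\infty$. Since $\Quot$ is compact, it suffices to identify the limit $t$ of a convergent subsequence. A germ of $\ker\tau_t$ at $y\ne0$ extends to a germ $\rho$ of $\ker\tau$ at $(y,t)$. Passing to the limit in $\sigma_j\rho(\cdot,t_j)=0$ gives $\sigma_\infty\rho(\cdot,t)=0$. So $\sigma_\infty$ annihilates $\ker\tau_t$ away from $0$, and hence everywhere, since $\cF_\infty$ is torsion-free. The induced surjection $\cU_t\to\cF_\infty$ is an isomorphism, because both sheaves have Hilbert polynomial $p$. Thus $t=t_\infty$.

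\medskip
\noindent\textit{Step 3. Presentations.}
Near $x$, trivialize $\cO(-m)$ and write $q_\infty=\sigma_\infty S$ for a holomorphic matrix $S$. Put $q=\tau S:\cO^N\to\cU$. By Nakayama's lemma, $q$ is onto near $(x,t_\infty)$. By flatness, the restriction of $\ker q$ to the fiber over $t_\infty$ is $\ker q_\infty$. So the columns of $R_\infty$ extend to sections of $\ker q$, and these generate $\ker q$ near $(x,t_\infty)$, again by Nakayama's lemma. We obtain an exact sequence
\[
\cO^k\xrightarrow{R}\cO^N\xrightarrow{q}\cU\to0
\]
on the product of a ball $B^+$ and a neighborhood of $t_\infty$. Restrict it to the fiber over $t_j$. The result is exact, with $R_j=R(\cdot,t_j)\to R_\infty$ and $q_j=\sigma_jS\to q_\infty$. Finally, $R_j$ is injective because $k=N-r$.
\end{proof}

The quotient $\cO^r/\cF_\infty$ has finite support, so after shrinking $B^+$ we may assume that $q_\infty$ maps onto $\cO^r$ on $B^+\setminus\{x\}$, and that $0\notin B^+\setminus\{x\}$.

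\begin{proposition}\label{prop:lift}
Let $B'\subset\subset B\subset\subset B^+$ be balls centered at $x$. There is a constant $C$ such that, for large $j$, every holomorphic $L^2$-section $s$ of $\cG_j$ over $B$ can be written $s=q_ja$, with $a$ holomorphic and
\[
\|a\|_{L^2(B)}\le C\|s\|_{L^2(B\setminus B')}.
\]
\end{proposition}

\begin{proof}
Let $H$ be the space of holomorphic $L^2$-functions on $B$. Since $B^+$ is Stein and $\cG_j$ is locally free, $q_j$ has a holomorphic right inverse on $B^+$. So $s$ has a lift in $H^N$, and the lift of least norm is orthogonal to $R_jH^k$. If the estimate fails, then along a subsequence there are $a_j\in H^N$ with
\[
\|a_j\|_{L^2(B)}=1,\qquad a_j\perp R_jH^k,\qquad\|q_ja_j\|_{L^2(B\setminus B')}\to0.
\]

We may assume $a_j\to a$ weakly, and hence locally uniformly. Then $q_\infty a=0$ by the identity theorem, so $a=R_\infty c$ with $c$ holomorphic on $B$. Moreover $c\in H^k$, because $R_\infty$ is fiberwise injective near $\partial B$. Passing to the limit in $\langle a_j,R_jc\rangle=0$ gives $a=0$.

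On $\overline B\setminus B'$, the presentations are exact sequences of vector bundles, and so is their smooth limit. Thus $R_j^\dagger$ is bounded in $C^1$ there, and
\[
b_j\coloneqq a_j-R_jR_j^\dagger a_j\quad\text{satisfies}\quad|b_j|\le C|q_ja_j|.
\]
Take $\chi\in C_c^\infty(B)$ equal to $1$ on $B'$, and put $c_j=(1-\chi)R_j^\dagger a_j$. Differentiating $R_j^\dagger R_j=1$ gives $(\pp R_j^\dagger)R_j=0$. Therefore
\[
a_j-R_jc_j=\chi a_j+(1-\chi)b_j,\qquad
\pp c_j=-(\pp\chi)R_j^\dagger a_j+(1-\chi)(\pp R_j^\dagger)b_j.
\]
Both tend to zero in $L^2(B)$. By Lemma \ref{lem:hormander} for the trivial bundle, there are $c_j'\in H^k$ with $\|c_j-c_j'\|_{L^2(B)}\to0$. Then $1=\langle a_j,a_j-R_jc_j'\rangle\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We first show that $\cO^r/\cF_\infty$ is supported at $0$. Let $x\ne0$. Being torsion-free on a smooth surface, $\cF_\infty$ has a free resolution of length one near $x$, so both propositions apply. By Lemma \ref{lem:hormander}, any constant section $s$ of $\cO^r$ is the limit of holomorphic sections $s_j$ of $\cG_j$ near $\overline B$. By Proposition \ref{prop:lift}, $s_j=q_ja_j$ with $a_j$ bounded in $L^2(B)$. A subsequential limit $a$ satisfies $q_\infty a=s$. Hence $\cF_\infty=\cO^r$ at $x$.

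The whole colength $\ell$ is therefore concentrated at $0$. Restrict $\cF_\infty$ to $P_{1/2}$ and extend it to $U$ by $\cE_\infty$. Theorem \ref{thm:transplant}(3) gives \eqref{eq:length}. On $P_{1/2}$ we have $\cG_j=\cE_j$ and $v_j=u_j$, so (1)--(3) are Propositions \ref{prop:quot} and \ref{prop:lift} at $x=0$.
\end{proof}

\begin{remark}
The two propositions also show that the germs of $\cF_\infty$ at $0$ are exactly the limits of holomorphic sections of $\cE_j$ near $0$. Thus $\cF_\infty$ is the sheaf considered in \cite{Zhou}.
\end{remark}

\subsection{Global construction}

From now on $X$ is compact. The next proposition is proved by Kuranishi's method \cite{Kur}; compare \cite[\S6.4]{DK} for bundles and \cite{Wei} for superconnections.

\begin{proposition}\label{prop:kuranishi}
Let $D_j\to D_\infty$ in $C^\infty$ be superconnections on a fixed pair $(K,V)$ over $X$. Suppose that the map $R$ of $D_\infty$ is injective at some point. Along a subsequence, there are a complex manifold $T$, a coherent sheaf $\cF$ on $X\times T$ flat over $T$, and points $t_j\to t_0$, with
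\[
\cF_{t_j}\cong\cH^0(D_j),\qquad\cF_{t_0}\cong\cH^0(D_\infty).
\]
\end{proposition}

\begin{proof}
\textit{Step 1. A finite dimensional family.}
For $a\in\cA^p$ put $\delta a=D_\infty a-(-1)^paD_\infty$. Then $\delta^2=0$, and for $a\in\cA^1$ the operator $D_\infty+a$ is a superconnection exactly when $\delta a+a^2=0$. On each block, $\delta$ is $\pm\pp$ up to terms of order zero, so $(\cA,\delta)$ is an elliptic complex. Choose metrics. Let $G$ be the Green operator and $\mathbb H\subset\cA^1$ the finite dimensional space of harmonic elements.

Complete $\cA^1$ in $L^2_3$ and $\cA^0$ in $L^2_4$. The map
\[
\kappa(b)=b+\delta^*G(b^2)
\]
is biholomorphic near $0$ in the completion of $\cA^1$. For $t$ in a small ball of $\mathbb H$, put $b(t)=\kappa^{-1}(t)$. Iterating the identity $b(t)=t-\delta^*G(b(t)^2)$ shows that $b$ is holomorphic with values in every $L^2_m$. Let
\[
T_0=\{t:\delta b(t)+b(t)^2=0\}.
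\]
This is the common zero set of a family of holomorphic functions on a ball, hence an analytic set.

\medskip
\noindent\textit{Step 2. The family contains the sequence.}
Write $D_j=D_\infty+a_j$. Conjugating by $g=1+f$ replaces $a_j$ by $g^{-1}(\delta f+a_jg)$. The Laplacian $\delta^*\delta$ is invertible on $\im\delta^*$. By the implicit function theorem there are $f_j\in\im\delta^*$, tending to $0$ in $L^2_4$, such that with $g_j=1+f_j$,
\[
b_j=g_j^{-1}(\delta f_j+a_jg_j)\quad\text{satisfies}\quad\delta^*b_j=0.
\]
We also have $\delta b_j=-b_j^2$ and $b_j\to0$. By the Hodge decomposition, $\kappa(b_j)$ is the harmonic part $t_j'$ of $b_j$. Hence $b_j=b(t_j')$, with $t_j'\in T_0$ and $t_j'\to0$. In particular $b_j$ is smooth. So is $f_j$, by elliptic regularity for the system $\delta f_j=g_jb_j-a_jg_j$, $\delta^*f_j=0$. Thus $D_j$ is gauge equivalent to $D_\infty+b(t_j')$.

By resolution of singularities \cite{Hir,BM}, there is a proper holomorphic map $\pi$ from a complex manifold $T$ onto a neighborhood of $0$ in $T_0$. Lift $t_j'$ to $t_j\in T$. Along a subsequence, $t_j\to t_0\in\pi^{-1}(0)$. Put $D(t)=D_\infty+b(\pi(t))$.

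\medskip
\noindent\textit{Step 3. The sheaf.}
The coefficients of $D(t)$ are smooth on $X\times T$ and holomorphic in $t$. Adding $\pp_T$ to $\nabla^K$ and $\nabla^V$ therefore preserves \eqref{eq:flat}, and defines a superconnection $\mathbb D$ on $X\times T$. Put $\cF=\cH^0(\mathbb D)$. By Lemma \ref{lem:block}, $\cF$ is locally the cokernel of $R$ as a map of holomorphic bundles, so it is coherent.

Restriction of forms gives a map $\cF_t\to\cH^0(D(t))$. The local gauge equivalences restrict to $X\times\{t\}$, and they identify this map with the isomorphism $(\coker R)_t\to\coker(R_t)$.

For $t$ near $t_0$, the map $R_t$ is injective at some point of $X$. Its degeneracy locus is analytic and $X$ is connected, so $R_t$ is injective as a map of sheaves in each local model. By the local criterion for flatness \cite[Theorem 22.5]{Mat}, $\cF$ is flat over a neighborhood of $t_0$.
\end{proof}

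\begin{proof}[Proof of Theorem \ref{thm:global}]
Apply Theorem \ref{thm:local} at each point of $\Sigma$. This defines $\cF_\infty\subset\cE_\infty$, equal to $\cE_\infty$ off $\Sigma$, with colength cycle $\mathcal C_\infty$. In particular $\cF_\infty^{\vee\vee}=\cE_\infty$.

By the Kobayashi--L\"ubke theorem \cite[Chapter V]{Kob}, $\cE_\infty$ is a direct sum of stable bundles of equal slope. Intersect $\cF_\infty$ with the partial sums. Each successive quotient has finite colength in the corresponding summand, so it is stable of the same slope. At each point, these colengths add up to that of $\cF_\infty$. This proves (1) and (2).

For (3), we construct superconnections to which Proposition \ref{prop:kuranishi} applies. Let $B$ be a disjoint union of balls around the points of $\Sigma$, carrying presentations as in Theorem \ref{thm:local}. By adding copies of $\cO\xrightarrow{1}\cO$, we may assume that $k$ is the same on every ball. Below, $j$ is either large or $\infty$, and $u_\infty=1$.

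Let $K$ be the trivial bundle of rank $k$ on $X$, with $\nabla^K=\pp$. On $B\setminus\Sigma$ we have smooth isomorphisms
\[
\phi_j=(R_j^\dagger,\,u_j^{-1}q_j):\underline\C^N\to K\oplus E_\infty,\qquad\phi_j\to\phi_\infty.
\]
Use $\phi_j$ to glue $\underline\C^N|_B$ and $(K\oplus E_\infty)|_{X\setminus\Sigma}$ into a smooth bundle $V_j$. The maps $R_j$ and $q_j$ extend to $X$, as the inclusion of the first summand and as $u_j$ applied to the second.

The bundle $V_j$ carries the operator $\pp$ over $B$, and the operator $\pp\oplus u_j^*\pp_{A_j}$ over $X\setminus\Sigma$. Choose $\chi\in C_c^\infty(B)$ equal to $1$ near $\Sigma$, and set
\[
\nabla_j=\chi\,\pp+(1-\chi)(\pp\oplus u_j^*\pp_{A_j}).
\]
Each of the two operators, and hence $\nabla_j$, satisfies
\[
\nabla_j\circ R_j=R_j\circ\pp,\qquad q_j\circ\nabla_j=\pp_{A_j}\circ q_j.
\]
It follows that $\nabla_j^2R_j=0$ and $q_j\nabla_j^2=0$. Now $\nabla_j^2$ vanishes near $\Sigma$, and off $\Sigma$ we have $\ker q_j=\im R_j$ in every fiber. So $\beta_j=-R_j^\dagger\nabla_j^2$ is smooth on $X$, and
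\[
\nabla_j^2=-R_j\beta_j,\qquad\beta_jR_j=0.
\]
The remaining equation $\nabla\beta_j=0$ in \eqref{eq:flat} is automatic, since a surface has no $(0,3)$-forms. We have thus defined a superconnection $D_j$ on $(K,V_j)$.

The map $(\xi,v)\mapsto q_jv$ is a morphism from this complex to the Dolbeault complex of $\cE_j$. Off $\Sigma$ it is surjective, and its kernel is the cone of the identity of $\Omega^{0,\bullet}(K)$, which is acyclic. Near $\Sigma$ we have $\beta_j=0$ and $\cH^0(D_j)=\coker R_j$. Hence $q_j$ induces isomorphisms
\[
\cH^0(D_j)\cong\cE_j\quad(j<\infty),\qquad\cH^0(D_\infty)\cong\cF_\infty.
\]

Finally, the two charts identify $V_\infty$ with $V_j$ over $B$ and over $X\setminus\Sigma$. The ratio of these identifications is $\phi_j^{-1}\phi_\infty\to1$, and in each chart $R_j$, $\nabla_j$ and $\beta_j$ converge. After patching by \eqref{eq:patch}, the $D_j$ are superconnections on $(K,V_\infty)$ converging to $D_\infty$ in $C^\infty(X)$. Proposition \ref{prop:kuranishi} now gives (3).
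\end{proof}

\begin{remark}
The HYM equation and the K\"ahler condition entered only through Uhlenbeck's theorems, Step 3 of Theorem \ref{thm:transplant}, and the polystability of $\cE_\infty$. The rest of the argument uses nothing about the connections beyond their integrability and their smooth convergence away from $\Sigma$.
\end{remark}

\end{document}
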